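\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\intO}[1]{\int_\Omega #1 \dd x}

\title{On the motion of a cloud of small heavy rigid bodies\\ in a planar viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

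\begin{document}
\maketitle

\begin{abstract}
We study $N$ rigid bodies of size $\ep$ and arbitrary shape that move freely, and may collide, in a viscous compressible fluid filling a bounded planar domain. Their total mass is of order one. For $|\log\ep|^5\le N\le\ep^{-1}|\log\ep|^{-4}$ and any adiabatic exponent $\gamma>1$, we show that all weak solutions with well prepared data converge, at an explicit rate, to the solution of the dusty gas equations, as long as the latter is smooth. For an incompressible fluid the limit is the density dependent Navier--Stokes system, and the convergence is global in time for large data. No separation of the bodies is assumed, and independent random initial positions are admitted. The upper bound on $N$ is optimal up to a logarithmic factor. The proof combines a restriction operator built from convex envelopes with a Lagrangian estimate showing that the cloud does not cluster.
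\end{abstract}

\section{Introduction}

Take a viscous gas and load it with dust. One grain is too small to be felt, but many heavy grains should travel with the gas and add their mass to it. The classical model of this situation is the equilibrium dusty gas, see Marble \cite{Mar}:
\begin{equation}\label{dust}
\begin{gathered}
\partial_t r+\Div(rU)=0,\qquad \partial_t n+\Div(nU)=0,\\
(r+n)(\partial_tU+U\cdot\nabla U)+\nabla p(r)=\Div\bS(\nabla U)+(r+n)g .
\end{gathered}
\end{equation}
Here $r$ is the density of the gas, $n$ that of the dust, and $U$ their common velocity. One-velocity systems of this kind have been obtained from kinetic models in which a drag law is postulated, see Goudon, Jabin and Vasseur \cite{GJV} and Mellet and Vasseur \cite{MV}. Our aim is to derive \eqref{dust} from the Navier--Stokes equations and Newton's laws for the individual bodies.

Most rigorous results on small moving bodies assert that they have no effect. For one body in an incompressible fluid, see Lacave and Takahashi \cite{LT} and He and Iftimie \cite{HI}. One body in a three-dimensional compressible fluid was treated by Bravin and Ne\v casov\'a \cite{BN} and, for all $\gamma>\frac32$, by Feireisl, Roy and Zarnescu \cite{FRZ}, whose work is our starting point. In the plane, \cite{FRZ2} covers the low Mach number regime and Bravin \cite{Br} a fixed obstacle. In the incompressible case, logarithmically many bodies are negligible by \cite{FRZ3}. Recently, Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ2} raised this number to a power of the radius, about $\ep^{-2/5}$ in the plane.

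Less is known about collective effects. A Brinkman force is found in \cite{BFRZ1} for balls so heavy that they do not move in the limit. For the quasistatic Stokes equations in three dimensions, mean field limits of inertial particles are due to H\"ofer and Schubert \cite{HS} and H\"ofer, Mecherbet and Schubert \cite{HMS}; they rest on propagating a lower bound on the distances between particles. We know of no earlier result in which a freely moving cloud leaves a trace in the limit of a compressible fluid, or in which such a limit is identified with collisions allowed.

There are two difficulties. First, test functions must be rigid on every body, however the bodies group and regroup, and their time derivative is integrated against a solid density that becomes singular. Following \cite{FRZ}, we make the test functions constant on the bodies, but we do so in a different way. We decompose a field into plane waves and, in each direction, collapse the shadows of the bodies by means of a convex envelope. A collapsed cluster then moves with the \emph{mean} velocity of its members, so the estimates do not deteriorate with the size of the cluster. This is the mechanism of sticky particles, see Brenier and Grenier \cite{BG}. Lipschitz maps that shrink intervals are familiar in geometric measure theory, cf.\ Matou\v sek \cite{Mat}, and plane wave test functions were used for compressible flows by Plotnikov and Weigant \cite{PW}.

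Second, the fluid can only carry the cloud if the cloud does not collapse into a few clumps of small capacity. In the plane, the velocity of a body differs from local averages of the flow by at most $|\log\ep|^{1/2}$ times the square root of the local dissipation. We combine this fact with the logarithmic estimate of Crippa and De Lellis \cite{CDL} and show that most bodies keep their distances to all the others. The two ingredients are joined by the relative energy method \cite{FJN}, which was applied to negligible clouds in \cite{BFRZ2}. The argument is planar, and the three-dimensional problem is not settled here.

Section \ref{P} contains the weak formulation and the main results, and Section \ref{U} the basic bounds. The core of the paper consists of Section \ref{T}, on the restriction operator, and Section \ref{N}, on the density of the cloud. The proofs are completed in Section \ref{C}.

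\section{Problem formulation, weak solutions, main results}\label{P}

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and $g$ a smooth force on $[0,T]\times\overline\Omega$. Outside the bodies, the fluid obeys the following equations.

\begin{mdframed}
\textbf{Navier--Stokes system}
\begin{gather*}
\partial_t\vr_f+\Div(\vr_fu)=0,\qquad
\partial_t(\vr_fu)+\Div(\vr_fu\otimes u)+\nabla p(\vr_f)=\Div\bS(\nabla u)+\vr_fg,\\
\bS(\nabla u)=\mu(\nabla u+\nabla^tu-\Div u\,\mathbb I)+\lambda\Div u\,\mathbb I,\quad \mu>0,\ \lambda\ge0,\\
p(\vr)=a\vr^\gamma,\quad a>0,\ \gamma>1 .
\end{gather*}
\end{mdframed}

\noindent
The fluid adheres to $\partial\Omega$ and to the bodies. Initially, the bodies are compact connected sets $S^0_1,\dots,S^0_N\subset\Omega$ with disjoint interiors, each the closure of its interior and with boundary of measure zero. The $i$-th body is homogeneous, with mass $m_i>0$ and barycenter $h_i^0$. At time $t$ it occupies the set
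\[
S_i(t)=h_i(t)+\mathbb O_i(t)(S_i^0-h_i^0)\subset\overline\Omega,\qquad \mathbb O_i(t)\in SO(2),\quad h_i(0)=h_i^0,\quad\mathbb O_i(0)=\mathbb I .
\]
We write
\[
\vr_s=\sum_{i=1}^N\frac{m_i}{|S_i^0|}\one_{S_i(t)},\qquad \vr=\vr_f+\vr_s,\qquad P=\frac{p}{\gamma-1}.
\]
Discs $B_R(x)$ are closed, and functions vanishing on $\partial\Omega$ are extended by zero.

\subsection{Weak solutions}

We use the formulation of Feireisl \cite{F}, written in time-integrated form. The initial data $\vr_f(0)$, $u(0)$ are given and have finite energy.

\begin{mdframed}
\begin{Definition}[\textbf{Weak solution}]\label{D1}
We call $(\vr_f,u,(h_i,\mathbb O_i)_{i=1}^N)$ a \emph{weak solution} if it has the following properties.
\begin{itemize}
\item \textbf{Compatibility.} The functions $h_i,\mathbb O_i$ are Lipschitz, and
\[
0\le\vr_f\in L^\infty(0,T;L^\gamma),\quad u\in L^2(0,T;W^{1,2}_0),\quad \vr|u|^2\in L^\infty(0,T;L^1).
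\]
On $S_i(t)$ we have $\vr_f=0$ and $u=h_i'+\mathbb O_i'\mathbb O_i^{-1}(x-h_i)$.
\item \textbf{Equation of continuity.} For $\varphi\in C^1([0,T]\times\overline\Omega)$ and a.a.\ $\tau$,
\begin{equation}\label{cont}
\Big[\intO{\vr_f\varphi}\Big]_0^\tau=\int_0^\tau\!\intO{\vr_f(\partial_t+u\cdot\nabla)\varphi}\dd t .
\end{equation}
\item \textbf{Momentum equation.} For a.a.\ $\tau$,
\begin{multline}\label{mom}
\Big[\intO{\vr u\cdot\varphi}\Big]_0^\tau=\int_0^\tau\!\int_\Omega\Big(\vr u\cdot(\partial_t+u\cdot\nabla)\varphi+p(\vr_f)\Div\varphi\\
-\bS(\nabla u):\nabla\varphi+\vr g\cdot\varphi\Big)\dd x\dd t
\end{multline}
whenever $\varphi\in C_c^1([0,T]\times\Omega;\mathbb R^2)$ satisfies $\nabla\varphi+\nabla^t\varphi=0$ in a space-time neighborhood of the bodies.
\item \textbf{Energy inequality.} For a.a.\ $\tau$,
\begin{equation}\label{en}
\Big[\intO{\Big(\frac12\vr|u|^2+P(\vr_f)\Big)}\Big]_0^\tau+\int_0^\tau\!\intO{\bS(\nabla u):\nabla u}\dd t\le\int_0^\tau\!\intO{\vr g\cdot u}\dd t .
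\end{equation}
\end{itemize}
\end{Definition}
\end{mdframed}

By compatibility, $\vr_s$, and hence $\vr$, satisfies \eqref{cont} as well. In the \emph{incompressible case} we require in addition that $\Div u=0$ and that $\vr_f=1$ outside the bodies, we use only solenoidal test functions in \eqref{mom}, and we put $p=P=0$.

Global weak solutions, regardless of collisions, were constructed by San Mart\'in, Starovoitov and Tucsnak \cite{SST} for smooth bodies in a planar incompressible fluid. For the compressible case see \cite{F}; the planar version with $\gamma>1$ is recorded, for one body, in \cite[Appendix]{FRZ2}. Our results concern every weak solution and make no use of its construction.

\subsection{Main results}

Fix a compact set $K\subset\Omega$ and a constant $\Lambda>2$, and put
\[
L=|\log\ep| .
\]
We assume that the bodies are small, of comparable masses, and initially placed in $K$:
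\begin{equation}\label{H1}
S_i^0\subset B_\ep(h_i^0),\quad |S_i^0|\ge\ep^\Lambda,\quad m_i\le\Lambda m_j,\quad h_i^0\in K\qquad\mbox{for all }i,j .
\end{equation}
We also assume that their mass is spread out at some scale $\delta\in[\ep,1]$:
\begin{equation}\label{H2}
\sum_{i:\ h_i^0\in B_\delta(x)}m_i\le\Lambda\delta^2\qquad\mbox{for all }x\in\mathbb R^2 .
\end{equation}
Nothing is required below the scale $\delta$. In particular, the bodies may touch.

A \emph{smooth solution} of \eqref{dust} is a solution $(r,n,U)\in C^\infty([0,T]\times\overline\Omega)$ with $r>0$, $n\ge0$ and $U|_{\partial\Omega}=0$. We denote by $X_t$ the flow of $U$. The distance to such a solution is measured by
\[
E(t)=\intO{\Big(\frac12\vr|u-U|^2+P(\vr_f|r)\Big)},\qquad P(\vr_f|r)=P(\vr_f)-P'(r)(\vr_f-r)-P(r).
\]

\begin{mdframed}
\begin{Theorem}[\textbf{Convergence, compressible fluid}]\label{T1}
Let $\gamma>1$ and let $(r,n,U)$ be a smooth solution of \eqref{dust} on $[0,T]$. There are positive constants $\ep_0,c_0,C$, depending only on this solution and on $\Omega,K,\Lambda,T,\mu,\lambda,a,\gamma,g$, with the following property. Let $\ep<\ep_0$, let \eqref{H1} and \eqref{H2} hold, and suppose that
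\begin{equation}\label{H3}
\theta:=E(0)+\|\vr_s(0)-n(0)\|^2_{W^{-1,2}(\Omega)}+L\delta^2+N\ep\ \le\ c_0L^{-3}.
\end{equation}
Then every weak solution satisfies
\begin{gather}
\operatorname*{ess\,sup}_{t\in(0,T)}\Big(E(t)+\|\vr_s(t)-n(t)\|^2_{W^{-1,2}(\Omega)}\Big)+\int_0^T\|u-U\|^2_{W^{1,2}(\Omega)}\dd t\le C\theta,\label{M1}\\
\max_{1\le i\le N}\ \sup_{t\in[0,T]}|h_i(t)-X_t(h_i^0)|^2\le CL\theta .\label{M2}
\end{gather}
Moreover, for all $i$ outside a family of bodies of total mass at most $CL\theta$,
\begin{equation}\label{M3}
\frac1C\le\frac{|h_i(t)-h_j(t)|+\delta}{|h_i^0-h_j^0|+\delta}\le C\qquad\mbox{for all }j\mbox{ and all }t\in[0,T].
\end{equation}
\end{Theorem}
\end{mdframed}

In the incompressible case we put $r=1$, and \eqref{dust} is replaced by the density dependent Navier--Stokes system
\begin{equation}\label{inh}
\Div U=0,\quad\partial_tn+U\cdot\nabla n=0,\quad(1+n)(\partial_tU+U\cdot\nabla U-g)+\nabla\Pi=\mu\Delta U .
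\end{equation}

\begin{mdframed}
\begin{Theorem}[\textbf{Convergence, incompressible fluid}]\label{T2}
Theorem \ref{T1} holds in the incompressible case, with \eqref{inh} in place of \eqref{dust}.
\end{Theorem}
\end{mdframed}

In the plane, solutions of \eqref{inh} with smooth compatible data of any size remain regular for all time, see Ladyzhenskaya and Solonnikov \cite{LS}. Thus $T$ is arbitrary in Theorem \ref{T2}. The hypotheses of both theorems are met by typical clouds.

\begin{mdframed}
\begin{Corollary}[\textbf{Random initial positions}]\label{C1}
Consider a smooth solution of \eqref{dust} or \eqref{inh} such that $n(0)$ is supported in $K$ and has mass $M>0$. Let
\[
|\log\ep|^5\le N\le\ep^{-1}|\log\ep|^{-4},\qquad m_i=M/N .
\]
Let the $h_i^0$ be independent with law $n(0)/M$, and let $S_i^0-h_i^0$ be arbitrary deterministic shapes obeying \eqref{H1}. Take $\vr_f(0)=r(0)$ outside the bodies and $|u(0)-U(0)|\le\Lambda\sqrt{N\ep}$. Then, with probability tending to one as $\ep\to0$, the bodies are initially disjoint and every weak solution satisfies \eqref{M1} and \eqref{M2} with
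\[
\theta=\frac{|\log\ep|\log N}{N}+N\ep .
\]
\end{Corollary}
\end{mdframed}

\begin{Remark}
All powers $N\approx\ep^{-\kappa}$, $0<\kappa<1$, are covered. For discs of radius $\ep$ this corresponds to solid densities of order $\ep^{\kappa-2}$. The exponent $1$ cannot be increased, see Section \ref{opt}. At the other end, $N/|\log\ep|$ is the order of the total capacity of the cloud, cf.\ Allaire \cite{A}, so a one-velocity limit should not be expected unless $N\gg|\log\ep|$. We do not prove the latter statement.
\end{Remark}

\begin{Remark}
If $\sum_im_i\le L^{-5}$, then \eqref{H2} holds with $\delta=L^{-5/2}$ for \emph{every} configuration, and we may take $n=0$. Hence, for well prepared data, up to $\ep^{-1}L^{-4}$ light bodies are negligible, in both the compressible and the incompressible case.
\end{Remark}

We prove the two theorems together. From now on, $A\lesssim B$ means $A\le CB$ with a constant that depends only on the quantities listed in Theorem \ref{T1}. We always assume that $c_0\le1$ and that $\ep$ is small.

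\section{Uniform bounds}\label{U}

We use the notation
\[
\eta=8N\ep,\qquad v=u-U,\qquad D(t)=\|\nabla v(t)\|^2_{L^2},\qquad\cD(t)=\int_0^tD(s)\dd s .
\]
By \eqref{H3}, $\ep\le\eta\lesssim\theta\le L^{-3}$.

\subsection{Densities}

Covering a disc of radius $R\ge\delta$ by discs of radius $\delta$, we get from \eqref{H2}
\begin{equation}\label{U1}
\sum_{i:\ h_i^0\in B_R(x)}m_i\lesssim R^2\qquad\mbox{for }R\ge\delta .
\end{equation}
In particular $\sum_im_i\lesssim1$. Next, split $\Omega$ into $\Omega_{\rm ess}(t)=\{\vr_f\le2\max r\}$ and its complement $\Omega_{\rm res}(t)$. Then
\begin{equation}\label{U2}
\int_{\Omega_{\rm ess}}|\vr_f-r|^2\dd x+\int_{\Omega_{\rm res}}\vr_f\dd x\lesssim E+\eta .
\end{equation}
In the compressible case this follows from the strict convexity and the growth of $P$. In the incompressible case $\Omega_{\rm res}$ is empty and the first integral is at most $\pi N\ep^2$. Using \eqref{U2} at $t=0$ and conservation of mass, we obtain $\intO{\vr}\lesssim1$.

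\subsection{Velocities of the bodies}

The next lemma is a form of Trudinger's inequality. We write $f_B$ for the mean of $f$ over a set $B$.

\begin{Lemma}\label{L1}
Let $B$ be a disc of radius $\lesssim1$, and let $\nu$ be a probability density on $B$ with $\nu\lesssim\ep^{-\Lambda}$. Then
\[
\Big|\int_Bf\nu\dd x-f_B\Big|\lesssim\sqrt L\,\|\nabla f\|_{L^2(B)}\qquad\mbox{for }f\in W^{1,2}(B).
\]
In particular, $|\int f\nu\dd x|\lesssim\sqrt L\,\|\nabla f\|_{L^2(\Omega)}$ for $f\in W_0^{1,2}(\Omega)$.
\end{Lemma}

\begin{proof}
By \cite[Lemmas 7.12, 7.16]{GT}, $\|f-f_B\|_{L^q(B)}\le C\sqrt q\,|B|^{1/q}\|\nabla f\|_{L^2(B)}$ for all $q\ge2$, with an absolute constant $C$. By Jensen's inequality,
\[
\int_B|f-f_B|\nu\dd x\le\|\nu\|_{L^\infty}^{1/q}\|f-f_B\|_{L^q(B)} .
\]
Take $q=L$. For the last assertion, enlarge $B$ to a fixed disc containing $\Omega$ and use Poincar\'e's inequality.
\end{proof}

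Since $h_i'$ is the mean of $u$ over $S_i(t)$, and $U$ is Lipschitz,
\begin{equation}\label{U3}
h_i'=U(t,h_i)+v_{S_i(t)}+O(\ep).
\end{equation}
Let $\alpha_i(t)=|h_i'-U(t,h_i)|$. Lemma \ref{L1} and Jensen's inequality give, respectively,
\begin{equation}\label{U4}
\alpha_*^2:=\max_i\alpha_i^2\lesssim LD+\ep^2,\qquad\sum_im_i\alpha_i^2\lesssim E+\ep^2 .
\end{equation}
Put $y_i(t)=X_t(h_i^0)$. By Gronwall's lemma, $|h_i(\tau)-y_i(\tau)|\lesssim\int_0^\tau\alpha_i\dd t$. Therefore
\begin{equation}\label{U5}
\max_i|h_i(\tau)-y_i(\tau)|^2\lesssim L\cD(\tau)+\ep^2,\qquad
\sum_im_i|h_i(\tau)-y_i(\tau)|^2\lesssim\int_0^\tau E\dd t+\ep^2 .
\end{equation}

We shall work up to the time
\begin{equation}\label{U6}
T_*=\max\{t\in[0,T]:\ L^3\cD(t)\le1\}>0
\end{equation}
and show at the end that $T_*=T$. Fix $\chi\in C_c^\infty(\Omega)$ equal to one on an open neighborhood $\mathcal O$ of the compact set $\bigcup_{t\le T}X_t(K)$. For $t\le T_*$ we have $|h_i-y_i|\lesssim1/L$ by \eqref{U5}. Hence
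\begin{equation}\label{U7}
B_{2\ep}(h_i(t))\subset\mathcal O\qquad\mbox{for all }i\mbox{ and }t\le T_* .
\end{equation}

\section{Restriction operator}\label{T}

In this section we replace $U$ by a nearby field $w$ that is constant around each body.

\subsection{Collapsing intervals on the line}

Let $\ell=8\ep$, so that $\eta=N\ell$. For $c=(c_1,\dots,c_N)\in\mathbb R^N$, set
\[
F_c(s)=\frac{s^2}2-\frac\ell2\sum_{j=1}^N|s-c_j| .
\]
Let $F_c^{**}$ be the convex envelope of $F_c$, and let $A(c)$ be the open set $\{F_c^{**}<F_c\}$. For $s\in A(c)$, the \emph{cluster} $\cC(c,s)$ is the set of all $j$ such that $c_j$ lies in the same component of $A(c)$ as $s$.

\begin{Lemma}\label{L2}
The function $F_c^{**}$ is of class $C^1$, and $\psi(c,s)=\partial_sF_c^{**}(s)$ is Lipschitz on $\mathbb R^{N+1}$. Moreover:
\begin{enumerate}
\item[(i)] $A(c)$ contains each interval $(c_j-2\ep,c_j+2\ep)$. A component with cluster $\cC$ has length $\ell\,\#\cC$. In particular, $|A(c)|=\eta$.
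\item[(ii)] $\psi(c,\cdot)$ is constant on each component of $A(c)$, and $|\psi(c,s)-s|\le\eta$ for all $s$.
\item[(iii)] If $t\mapsto c(t)$ is Lipschitz, then $\psi(c(t),s)$ satisfies, for a.a.\ $(t,s)$,
\[
(\partial_s\psi,\partial_t\psi)=
\begin{cases}
(1,\,0)&\mbox{if }s\notin A(c(t)),\\[2pt]
\Big(0,\ \dfrac1{\#\cC}\sum_{j\in\cC}c_j'(t)\Big)&\mbox{if }s\in A(c(t)),\ \cC=\cC(c(t),s).
\end{cases}
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The envelope is affine on each component of $A(c)$. It grows quadratically, so the components are bounded.

Let $s\notin A(c)$. Then $F_c$ has a supporting line at $s$, and so, for all $k>0$ and all $j$,
\[
0\le F_c(s+k)+F_c(s-k)-2F_c(s)\le k^2-\ell\,(k-|s-c_j|)_+ .
\]
The choice $k=\ell/2$ gives $|s-c_j|\ge\ell/4=2\ep$. Thus $F_c$ is smooth near $s$. Every subgradient of $F_c^{**}$ at $s$ supports $F_c$ there, and therefore equals $F_c'(s)$. Consequently the convex function $F_c^{**}$ is differentiable everywhere, hence $C^1$, and
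\begin{equation}\label{psi1}
\psi(c,s)=s-\frac\ell2\sum_{j=1}^N\operatorname{sgn}(s-c_j)\qquad\mbox{for }s\notin A(c).
\end{equation}
Now let $(s_1,s_2)$ be a component with cluster $\cC$. Since $\psi(c,s_1)=\psi(c,s_2)$, formula \eqref{psi1} gives $s_2-s_1=\ell\,\#\cC$. This proves (i). Computing the slope of the chord, we find
\begin{equation}\label{psi2}
\psi(c,s)=\frac{F_c(s_2)-F_c(s_1)}{s_2-s_1}=\frac1{\#\cC}\sum_{j\in\cC}c_j-\frac\ell2\sum_{j\notin\cC}\operatorname{sgn}(s-c_j)\qquad\mbox{for }s\in(s_1,s_2).
\end{equation}
Assertion (ii) follows from \eqref{psi1} and \eqref{psi2}.

Next, $\sup_s|F_c-F_{\tilde c}|\le\frac\ell2\sum_j|c_j-\tilde c_j|$, and the same bound holds for the envelopes. If differentiable convex functions converge to a differentiable convex function, their derivatives converge locally uniformly \cite[Theorem 25.7]{R}. Hence $\psi$ is continuous in $(c,s)$. By \eqref{psi1} and \eqref{psi2}, it coincides at each point with one of the finitely many affine functions
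\[
s+\frac{k\ell}2,\qquad\frac1{\#\cC}\sum_{j\in\cC}c_j+\frac{k\ell}2\qquad(k\in\mathbb Z,\ |k|\le N).
\]
A continuous selection of finitely many affine functions is Lipschitz. Finally, two Lipschitz functions have the same derivatives almost everywhere on the set where they coincide. This gives (iii).
\end{proof}

\subsection{Construction of the operator}

In the compressible case, let $\widetilde U=\chi U$. In the incompressible case, let $\widetilde U=\nabla^\perp(\chi\phi)$, where $U=\nabla^\perp\phi$ and $\phi$ vanishes at a fixed point of $\Omega$. Such a stream function exists because the extension of $U$ by zero is solenoidal in $\mathbb R^2$. In both cases $\widetilde U$ is smooth, compactly supported, and equal to $U$ in $\mathcal O$. Fourier inversion in polar coordinates gives
\[
\widetilde U(t,x)=\int_{S^1}\Phi_e(t,x\cdot e)\dd e,\qquad
\Phi_e(t,s)=\frac1{4\pi^2}\operatorname{Re}\int_0^\infty\widehat{\widetilde U}(t,ke)\exp({\rm i}ks)\,k\dd k .
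\]
All derivatives of $\Phi_e$ in $(t,s)$ are bounded uniformly in $e$. In the incompressible case, $e\cdot\Phi_e=0$.

We apply Lemma \ref{L2} to the points $c_j=h_j(t)\cdot e$, and denote the resulting objects by $\psi_e(t,s)$, $A_e(t)$ and $\cC_e(t,s)$. Define
\[
z(t,x)=\int_{S^1}\Big[\Phi_e\big(t,\psi_e(t,x\cdot e)\big)-\Phi_e(t,x\cdot e)\Big]\dd e .
\]
In the incompressible case $z=\nabla^\perp\zeta$, where
\[
\zeta(t,x)=\int_{S^1}\int_0^{x\cdot e}e^\perp\cdot\Big[\Phi_e\big(t,\psi_e(t,s)\big)-\Phi_e(t,s)\Big]\dd s\dd e .
\]
In the compressible case we put $\zeta=0$. The restriction of $U$ is
\begin{equation}\label{w}
w=U+\chi z+\zeta\nabla^\perp\chi .
\end{equation}
This field is Lipschitz in $(t,x)$ and equals $U$ outside the support of $\chi$. In the incompressible case $w=U+\nabla^\perp(\chi\zeta)$ is solenoidal. In $\mathcal O$ we have
\[
w=\widetilde U+z=\int_{S^1}\Phi_e\big(t,\psi_e(t,x\cdot e)\big)\dd e .
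\]
By Lemma \ref{L2}(i),(ii) and \eqref{U7}, $w(t,\cdot)$ is therefore constant on each $B_{2\ep}(h_i(t))$ for $t\le T_*$.

\subsection{Spatial derivatives}

Let $\omega(t,x)$ be the measure of the set of directions $e$ for which $x\cdot e\in A_e(t)$. Since $|A_e|=\eta$ and $\Omega$ is bounded,
\begin{equation}\label{om}
0\le\omega\le2\pi,\qquad\intO{\omega}\lesssim\eta .
\end{equation}
By Lemma \ref{L2}(ii),(iii), we have in $\Omega$
\begin{equation}\label{z}
|z|+|\zeta|+|\nabla\zeta|\lesssim\eta,\qquad|\nabla z|\lesssim\eta+\omega .
\end{equation}
Hence $|w-U|\lesssim\eta$ and $|\nabla(w-U)|\lesssim\eta+\omega$.

\subsection{Material derivative}

The function $\partial_t\psi_e$ vanishes outside $A_e$, and it is bounded by $\max_j|h_j'|\lesssim1+\alpha_*$. Consequently,
\begin{equation}\label{zt}
|\partial_t\zeta|\lesssim\eta(1+\alpha_*) .
\end{equation}
Now apply $\partial_t+U\cdot\nabla$ to the integrand in the definition of $z$. With $s=x\cdot e$, the result is
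\[
\partial_s\Phi_e(t,\psi_e)\Big[\partial_t\psi_e+(\partial_s\psi_e-1)\,U(t,x)\cdot e\Big]+O(\eta).
\]
By Lemma \ref{L2}(iii), the bracket vanishes for $s\notin A_e$. For $s\in A_e$ and $\cC=\cC_e(t,s)$, it equals
\[
\frac1{\#\cC}\sum_{j\in\cC}\big(h_j'-U(t,x)\big)\cdot e .
\]
Its modulus is thus $\lesssim\bar\alpha_e+\bar d_e$, where
\[
\bar\alpha_e(t,x)=\frac1{\#\cC}\sum_{j\in\cC}\alpha_j,\qquad\bar d_e(t,x)=\frac1{\#\cC}\sum_{j\in\cC}|h_j-x| .
\]
We set both quantities equal to zero when $x\cdot e\notin A_e$.

A cluster may contain bodies that are far from $x$, but only for few directions. Indeed, if $j\in\cC$, then $\sigma_j:=|(h_j-x)\cdot e|\le\ell\,\#\cC\le\eta$, and so $1/\#\cC\le2\ell/(\ell+\sigma_j)$. For any $\sigma>0$, the set of directions with $\sigma_j\le\sigma$ has measure at most $2\pi\sigma/|h_j-x|$. By the layer cake formula,
\begin{equation}\label{dbar}
\int_{S^1}\bar d_e\dd e\le\sum_j|h_j-x|\int_{\{\sigma_j\le\eta\}}\frac{2\ell}{\ell+\sigma_j}\dd e
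\lesssim N\int_0^\eta\frac{\ell\dd\sigma}{\ell+\sigma}=\eta\log(1+N)\lesssim\eta L .
\end{equation}
From \eqref{w} and \eqref{z}--\eqref{dbar} we conclude that
\begin{equation}\label{mat}
\big|(\partial_t+U\cdot\nabla)(w-U)\big|\lesssim\eta(L+\alpha_*)+\int_{S^1}\bar\alpha_e\dd e .
\end{equation}

We estimate the last term separately on the bodies and in the fluid. Fix $e$. On $S_i(t)$, the function $\bar\alpha_e$ is the mean of the $\alpha_j$ over the cluster containing $i$. The clusters form a partition of $\{1,\dots,N\}$, so Jensen's inequality, \eqref{H1} and \eqref{U4} yield
\[
\intO{\vr_s\bar\alpha_e^2}\le\sum_{\cC}\Big(\frac1{\#\cC}\sum_{i\in\cC}m_i\Big)\sum_{j\in\cC}\alpha_j^2\le\Lambda\sum_jm_j\alpha_j^2\lesssim E+\eta .
\]
In the fluid we use $\int_{S^1}\bar\alpha_e\dd e\le\alpha_*\omega$, together with \eqref{U2}, \eqref{U4} and \eqref{om}:
\[
\intO{\vr_f\Big(\int_{S^1}\bar\alpha_e\dd e\Big)^2}\lesssim\alpha_*^2\intO{\vr_f\,\omega}\lesssim(1+LD)(E+\eta).
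\]
Finally, $\eta^2(L+\alpha_*)^2\lesssim(1+LD)\eta$, because $\eta L^2\lesssim1$. The outcome of this section is the following statement.

\begin{Proposition}[\textbf{Restriction operator}]\label{P1}
The field $w$ is Lipschitz, equals $U$ outside the support of $\chi$, and is solenoidal in the incompressible case. For $t\le T_*$ it is constant in $x$ on each $B_{2\ep}(h_i(t))$. For a.a.\ $t$,
\begin{gather}
\|w-U\|_{L^\infty}+\|\nabla(w-U)\|^2_{L^2}\lesssim\eta,\qquad\|\nabla w\|_{L^\infty}\lesssim1,\label{w1}\\
\intO{\vr\,\big|(\partial_t+U\cdot\nabla)(w-U)\big|^2}\lesssim(1+LD)(E+\eta).\label{w2}
\end{gather}
\end{Proposition}

\section{Estimates on the density of the cloud}\label{N}

\subsection{Mutual distances}

To each body we attach the maximal function
\[
M_i(t)=\sup_{R\ge\delta}\frac1R\|\nabla v(t)\|_{L^2(B_R(h_i(t)))}\le\frac{\sqrt{D(t)}}{\delta},
\]
and we define the set of \emph{good} bodies and the mass of the remaining ones by
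\[
\cG(t)=\Big\{i:\ \sqrt L\int_0^tM_i(s)\dd s\le1\Big\},\qquad\beta(t)=\sum_{i\notin\cG(t)}m_i .
\]

\begin{Lemma}\label{L3}
Let $t\in[0,T]$ and $i\in\cG(t)$. Then the bounds \eqref{M3} hold at time $t$ for all $j$, and
\begin{equation}\label{N1}
\sum_{j:\ h_j(t)\in B_R(h_i(t))}m_j\lesssim R^2\qquad\mbox{for }R\ge\delta .
\end{equation}
Moreover,
\begin{equation}\label{N2}
\beta(\tau)\lesssim L\,\cD(\tau)\qquad\mbox{for all }\tau\in[0,T].
\end{equation}
\end{Lemma}

\begin{proof}
Put $R_{ij}=|h_i-h_j|+\delta$. As $\ep\le\delta$, the disc $B_{R_{ij}}(h_i)$ contains both $S_i$ and $S_j$. Lemma \ref{L1} in this disc gives $|v_{S_i}-v_{S_j}|\lesssim\sqrt L\,R_{ij}M_i$. By \eqref{U3},
\[
\Big|\frac{\rm d}{{\rm d}t}\log R_{ij}\Big|\le\frac{|h_i'-h_j'|}{R_{ij}}\lesssim1+\sqrt L\,M_i .
\]
The right-hand side does not depend on $j$. Integrating in time, we get \eqref{M3} for $i\in\cG(t)$. Then \eqref{N1} follows from \eqref{U1}.

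Next, fix $t$ and $\sigma>0$. For each $i\in\cG(t)$ with $M_i(t)>\sigma$, choose $R_i\ge\delta$ such that
\[
\sigma^2R_i^2<\int_{B_{R_i}(h_i)}|\nabla v|^2\dd x .
\]
By Vitali's covering lemma, there is a disjoint subfamily of these discs whose threefold enlargements cover all of them. Applying \eqref{N1} to the enlarged discs, we find
\[
\sum_{i\in\cG(t),\ M_i(t)>\sigma}m_i\lesssim\frac{D(t)}{\sigma^2}.
\]
Hence, for any $\tau$,
\[
\sum_{i\in\cG(t)\setminus\cG(\tau)}m_iM_i(t)\lesssim\int_0^\infty\min\Big\{\beta(\tau),\frac{D(t)}{\sigma^2}\Big\}\dd\sigma=2\sqrt{\beta(\tau)D(t)} .
\]
If $i\notin\cG(\tau)$, then $\sqrt L\int_0^\tau M_i(t)\one_{\{i\in\cG(t)\}}\dd t=1$. We multiply this identity by $m_i$ and sum over $i\notin\cG(\tau)$, obtaining
\[
\beta(\tau)\lesssim\sqrt{L\beta(\tau)}\int_0^\tau\sqrt{D(t)}\dd t\lesssim\sqrt{L\beta(\tau)\cD(\tau)} .
\]
This is \eqref{N2}.
\end{proof}

\subsection{Estimates in the negative norm}

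Fix $t$ and a function $f\in C_c^\infty(\Omega)$ with $\|\nabla f\|_{L^2}\le1$. Let $f_i$ be the mean of $f$ over $S_i(t)$, and $f_i^*$ the mean of $f\circ X_t$ over $S_i^0$. Since $n(t)$ is the image of $n(0)$ under $X_t$,
\begin{equation}\label{N3}
\intO{\big(\vr_s(t)-n(t)\big)f}=\sum_im_i(f_i-f_i^*)+\intO{\big(\vr_s(0)-n(0)\big)\,f\circ X_t}.
\end{equation}
The map $X_t$ is bi-Lipschitz, so the last integral is $\lesssim\sqrt\theta$. For the same reason, $f_i^*$ is the integral of $f$ against a probability density $\lesssim\ep^{-\Lambda}$ supported in $B_{C_1\ep}(y_i)$, with a constant $1\le C_1\lesssim1$. Lemma \ref{L1} gives $|f_i|+|f_i^*|\lesssim\sqrt L$, whence
\begin{equation}\label{N4}
\sum_{i\notin\cG(t)}m_i|f_i-f_i^*|\lesssim\sqrt L\,\beta(t).
\end{equation}

For $i\in\cG(t)$ we pass through the means over the discs $B_i=B_{C_1\delta}(h_i)$ and $B_i^*=B_{C_1\delta}(y_i)$. Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\nabla f|$. Then $|\nabla f|\le\mathcal M$, $\|\mathcal M\|_{L^2}\lesssim1$, and we have the classical pointwise inequality (see \cite[Appendix A]{CDL})
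\[
|f(x)-f(y)|\lesssim|x-y|\big(\mathcal M(x)+\mathcal M(y)\big).
\]
We average it over $x\in B_i$ with $y=x+y_i-h_i$. Together with Lemma \ref{L1}, this gives
\begin{align*}
|f_{B_i}-f_{B_i^*}|&\lesssim|h_i-y_i|\,\delta^{-1}\|\mathcal M\|_{L^2(B_i\cup B_i^*)},\\
|f_i-f_{B_i}|+|f_i^*-f_{B_i^*}|&\lesssim\sqrt L\,\|\mathcal M\|_{L^2(B_i\cup B_i^*)} .
\end{align*}
Furthermore,
\[
\sum_{i\in\cG(t)}m_i\big(\one_{B_i}+\one_{B_i^*}\big)\lesssim\delta^2 .
\]
For the discs $B_i$ this follows from \eqref{N1} with $R=2C_1\delta$. For the discs $B_i^*$ it follows from \eqref{U1}, as $X_t$ is bi-Lipschitz. By the Cauchy--Schwarz inequality,
\begin{equation}\label{N5}
\sum_{i\in\cG(t)}m_i|f_i-f_i^*|\lesssim\sqrt L\,\delta+\Big(\sum_im_i|h_i-y_i|^2\Big)^{1/2}.
\end{equation}
Collecting \eqref{N2}--\eqref{N5} and \eqref{U5}, we arrive at the following estimate.

\begin{Proposition}[\textbf{Density of the cloud}]\label{P2}
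For all $t\in[0,T]$,
\[
\|\vr_s(t)-n(t)\|^2_{W^{-1,2}(\Omega)}\lesssim\theta+\int_0^tE(s)\dd s+L^3\cD(t)^2 .
\]
\end{Proposition}

It is essential that the large factor $L^3$ multiplies only a \emph{quadratic} term. For $t\le T_*$, that term is bounded by $\cD(t)$.

\section{Convergence}\label{C}

\subsection{Relative energy inequality}

We first check that $w$ may be used in \eqref{mom} for a.a.\ $\tau<T_*$. As $U$ is smooth and vanishes on $\partial\Omega$, we can cut it off near the boundary in such a way that its first derivatives stay bounded and converge almost everywhere. In the incompressible case we cut off the stream function, after subtracting its value on each boundary component. We then mollify in $(t,x)$, extending $w$ to negative times by its initial value, and cut off in time between $\tau$ and $T_*$. The $h_i$ are Lipschitz, so the resulting fields are constant in $x$ on $B_{3\ep/2}(h_i(t))$ and are admissible. All coefficients in \eqref{mom} are integrable, and we pass to the limit by dominated convergence. Likewise, \eqref{cont} extends to Lipschitz test functions.

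Set
\[
E_w=\intO{\Big(\frac12\vr|u-w|^2+P(\vr_f|r)\Big)} .
\]
By \eqref{w1}, $E\lesssim E_w+\eta^2$ and $E_w\lesssim E+\eta^2$. We combine \eqref{en} with \eqref{mom} tested by $w$, the equation of continuity for $\vr$ tested by $|w|^2/2$, and \eqref{cont} tested by $P'(r)$. As $rP'(r)-P(r)=p(r)$, we get
\begin{multline}\label{C0}
\big[E_w\big]_0^\tau+\int_0^\tau\!\intO{\bS(\nabla u):\nabla(u-w)}\dd t
\le\int_0^\tau\!\intO{\vr\big((\partial_t+u\cdot\nabla)w-g\big)\cdot(w-u)}\dd t\\
+\int_0^\tau\!\intO{\Big(\partial_tp(r)-\vr_f(\partial_t+u\cdot\nabla)P'(r)-p(\vr_f)\Div w\Big)}\dd t .
\end{multline}
Let $G=\partial_tU+U\cdot\nabla U-g$. System \eqref{dust} gives
\begin{gather*}
(\partial_t+U\cdot\nabla)P'(r)=-p'(r)\Div U,\qquad\intO{\partial_tp(r)}=\intO{\big(p(r)-rp'(r)\big)\Div U},\\
-\intO{\bS(\nabla U):\nabla(u-w)}=\intO{\big((r+n)G+r\nabla P'(r)\big)\cdot(u-w)} .
\end{gather*}
These identities also hold in the incompressible case, where $p=P=0$ and $\nabla\Pi$ is orthogonal to $u-w$. We add the time integral of the last one to \eqref{C0}, and use the first two together with
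\[
\intO{r\nabla P'(r)\cdot(U-w)}=\intO{p(r)\Div(w-U)} .
\]
The result is
\begin{equation}\label{REI}
\big[E_w\big]_0^\tau+\int_0^\tau\!\intO{\bS(\nabla v):\nabla(u-w)}\dd t\le\int_0^\tau(I_1+I_2+I_3+I_4)\dd t,
\end{equation}
where
\begin{align*}
I_1&=\intO{\vr\Big(v\cdot\nabla w+(\partial_t+U\cdot\nabla)(w-U)\Big)\cdot(w-u)},\\
I_2&=\intO{(\vr_s-n)\,G\cdot(w-u)},\\
I_3&=\intO{(\vr_f-r)\Big(G\cdot(w-u)-\nabla P'(r)\cdot v\Big)},\\
I_4&=-\intO{\Big((\gamma-1)P(\vr_f|r)\Div w+p'(r)(\vr_f-r)\Div(w-U)\Big)} .
\end{align*}

\subsection{The remainder}

Since $v\in W_0^{1,2}(\Omega)$, we have $\intO{\bS(\nabla v):\nabla v}=\mu D+\lambda\|\Div v\|_{L^2}^2$. By \eqref{w1} and Poincar\'e's inequality,
\[
\intO{\bS(\nabla v):\nabla(u-w)}\ge\frac\mu2D-C\eta,\qquad\|u-w\|^2_{W^{1,2}}+\|v\|^2_{W^{1,2}}\lesssim D+\eta .
\]
The inertial term is controlled by Proposition \ref{P1}:
\[
|I_1|\lesssim(1+LD)(E+\eta).
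\]
As $G$ is Lipschitz, $G\cdot(w-u)\in W_0^{1,2}(\Omega)$. Proposition \ref{P2} therefore gives, for $t\le T_*$,
\[
|I_2|\lesssim\|\vr_s-n\|_{W^{-1,2}}\sqrt{D+\eta},\qquad\mbox{so}\qquad
|I_2|\le\frac\mu8D+C\Big(\theta+\int_0^tE\dd s+\cD\Big).
\]
We split $I_3$ and $I_4$ between $\Omega_{\rm ess}$ and $\Omega_{\rm res}$. On the latter set $|\vr_f-r|\le\vr_f$. Using \eqref{U2} and \eqref{w1}, we obtain
\begin{align*}
|I_3|&\lesssim\sqrt{E+\eta}\,\sqrt{D+\eta}+\int_{\Omega_{\rm res}}\vr_f\big(1+|v|^2\big)\dd x,\qquad\mbox{so}\qquad|I_3|\le\frac\mu8D+C(E+\eta),\\
|I_4|&\lesssim E+\sqrt{E+\eta}\,\|\nabla(w-U)\|_{L^2}+\int_{\Omega_{\rm res}}\vr_f\dd x\lesssim E+\eta .
\end{align*}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

By \eqref{U6}, $\int_0^{T_*}(1+LD)\dd t\le T+1$. Inserting the above estimates in \eqref{REI}, we find
\[
E(\tau)+\cD(\tau)\lesssim\theta+\int_0^\tau(1+LD)(E+\cD)\dd t\qquad\mbox{for a.a. }\tau<T_* .
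\]
Gronwall's lemma yields $E+\cD\le C_2\theta$ almost everywhere in $(0,T_*)$, where $C_2$ does not depend on $c_0$. Choose $c_0\le1$ with $C_2c_0\le\frac12$. As $\cD$ is continuous, \eqref{H3} gives $L^3\cD(T_*)\le\frac12$, and hence $T_*=T$.

Estimate \eqref{M1} now follows from Proposition \ref{P2} and Poincar\'e's inequality, and \eqref{M2} follows from \eqref{U5}. Finally, Lemma \ref{L3} gives \eqref{M3} for $i\in\cG(T)$, while $\beta(T)\lesssim L\theta$. \qed

\subsection{Proof of Corollary \ref{C1}}

The law of the $h_i^0$ has bounded density, so two of the discs $B_\ep(h_i^0)$ meet with probability $O(N^2\ep^2)\to0$. The choice of the data gives $E(0)\lesssim N\ep$.

Let $\delta^2=(\log N)/N$, and cover $K$ by $O(N)$ squares of side $\delta$. The number of points $h_i^0$ in each square is binomial, with mean $O(\log N)$. By Chernoff's inequality, all these numbers are $O(\log N)$ with probability at least $1-1/N$. This is \eqref{H2}, possibly with a larger $\Lambda$.

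The functions $\nu_i=|S_i^0|^{-1}\one_{S_i^0}$ are independent, and $\|\nu_i\|^2_{W^{-1,2}}\lesssim L$ by Lemma \ref{L1}. The expectation of $M\nu_i$ is the convolution of $n(0)$ with a probability density supported in $B_\ep(0)$, so it differs from $n(0)$ by $O(\ep)$. Since $W^{-1,2}$ is a Hilbert space and $\vr_s(0)=\frac MN\sum_i\nu_i$,
\[
\mathbb E\,\|\vr_s(0)-n(0)\|^2_{W^{-1,2}}\lesssim\frac LN+\ep^2\lesssim\frac LN .
\]
By Markov's inequality, the squared norm is at most $L(\log N)/N$ with probability $1-O(1/\log N)$. Thus, with probability tending to one, the quantity in \eqref{H3} is $\lesssim L(\log N)/N+N\ep$. In the stated range of $N$ this is $O(L^{-4}\log L)$, and the theorems apply. \qed

\subsection{On the number of bodies}\label{opt}

We close by showing that the term $N\ep$ cannot be dropped from \eqref{H3}. Take a smooth solution with $U(0)=0$ and $0\not\equiv n(0)$ supported in $K$, and a segment $\Gamma$ in the interior of $K$ on which $X_t$ fails to be an isometry for some $t$. Such solutions are produced by a suitable force $g$.

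Surround $\Gamma$ by a smooth rod of width $\ep/2$, and cut the rod into about $1/\ep$ pieces obeying \eqref{H1}. Add about $L^4/\ep$ discs of radius $\ep$, distributed among the squares of a grid of mesh $\delta=L^{-3}$ according to $n(0)$. Give all bodies masses of order $\ep L^{-4}$, and start from rest with $\vr_f(0)=r(0)$ in the fluid. The rod has mass $O(L^{-4})$, spread evenly along $\Gamma$. Hence \eqref{H1} and \eqref{H2} hold and, by Lemma \ref{L1},
\[
N\approx\ep^{-1}L^4,\qquad\theta-N\ep\lesssim L^{-5}.
\]

Consider a weak solution of the problem in which the whole rod is a single body, moved by isometries $\Sigma_t$. A test function that is rigid near every piece is rigid near the rod, so this is also a weak solution for the separate pieces. For $x\in\Gamma$ we have $\partial_t\Sigma_tx=u(t,\Sigma_tx)$. Gronwall's lemma and the trace inequality on the segments $\Sigma_s\Gamma$ give
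\[
\|\Sigma_t-X_t\|_{L^2(\Gamma)}\lesssim\int_0^t\|v(s)\|_{L^2(\Sigma_s\Gamma)}\dd s\lesssim\sqrt{\cD(T)} .
\]
For some $t$, the left-hand side is bounded below by a positive constant independent of $\ep$. Consequently, $u$ does not converge to $U$ in $L^2(0,T;W^{1,2})$. In this class of data, the upper bound on $N$ is therefore optimal up to a power of $|\log\ep|$.

\begin{thebibliography}{99}

\bibitem{A} G. Allaire. Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I. \emph{Arch. Ration. Mech. Anal.} 113 (1990), 209--259.

\bibitem{Br} M. Bravin. Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two. arXiv:2208.11166.

\bibitem{BFRZ1} M. Bravin, E. Feireisl, A. Roy, A. Zarnescu. On the collective effect of a large system of heavy particles immersed in a Newtonian fluid. arXiv:2407.08595.

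\bibitem{BFRZ2} M. Bravin, E. Feireisl, A. Roy, A. Zarnescu. On the impact of clusters of rigid balls on the motion of a viscous fluid. arXiv:2607.16470.

\bibitem{BN} M. Bravin, \v S. Ne\v casov\'a. On the vanishing rigid body problem in a viscous compressible fluid. arXiv:2011.05040.

\bibitem{BG} Y. Brenier, E. Grenier. Sticky particles and scalar conservation laws. \emph{SIAM J. Numer. Anal.} 35 (1998), 2317--2328.

\bibitem{CDL} G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{F} E. Feireisl. On the motion of rigid bodies in a viscous compressible fluid. \emph{Arch. Ration. Mech. Anal.} 167 (2003), 281--308.

\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.

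\bibitem{FRZ} E. Feireisl, A. Roy, A. Zarnescu. On the motion of a small rigid body in a viscous compressible fluid. arXiv:2208.07933.

\bibitem{FRZ2} E. Feireisl, A. Roy, A. Zarnescu. On the motion of a nearly incompressible viscous fluid containing a small rigid body. arXiv:2206.02931.

\bibitem{FRZ3} E. Feireisl, A. Roy, A. Zarnescu. On the motion of a large number of small rigid bodies in a viscous incompressible fluid. arXiv:2209.09284.

\bibitem{GT} D. Gilbarg, N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{GJV} T. Goudon, P.-E. Jabin, A. Vasseur. Hydrodynamic limit for the Vlasov--Navier--Stokes equations II. Fine particles regime. \emph{Indiana Univ. Math. J.} 53 (2004), 1517--1536.

\bibitem{HI} J. He, D. Iftimie. A small solid body with large density in a planar fluid is negligible. \emph{J. Dynam. Differential Equations} 31 (2019), 1671--1688.

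\bibitem{HMS} R. M. H\"ofer, A. Mecherbet, R. Schubert. Derivation of the monokinetic Vlasov--Stokes equations. arXiv:2511.14612.

\bibitem{HS} R. M. H\"ofer, R. Schubert. Sedimentation of particles with very small inertia I: Convergence to the transport-Stokes equation. arXiv:2302.04637.

\bibitem{LT} C. Lacave, T. Takahashi. Small moving rigid body into a viscous incompressible fluid. \emph{Arch. Ration. Mech. Anal.} 223 (2017), 1307--1335.

\bibitem{LS} O. A. Ladyzhenskaya, V. A. Solonnikov. Unique solvability of an initial- and boundary-value problem for viscous incompressible nonhomogeneous fluids. \emph{J. Soviet Math.} 9 (1978), 697--749.

\bibitem{Mar} F. E. Marble. Dynamics of dusty gases. \emph{Annu. Rev. Fluid Mech.} 2 (1970), 397--446.

\bibitem{Mat} J. Matou\v sek. On Lipschitz mappings onto a square. In \emph{The Mathematics of Paul Erd\H os II}, Springer, 1997.

\bibitem{MV} A. Mellet, A. Vasseur. Asymptotic analysis for a Vlasov--Fokker--Planck/compressible Navier--Stokes system of equations. \emph{Comm. Math. Phys.} 281 (2008), 573--596.

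\bibitem{PW} P. I. Plotnikov, W. Weigant. Isothermal Navier--Stokes equations and Radon transform. \emph{SIAM J. Math. Anal.} 47 (2015), 626--653.

\bibitem{R} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{SST} J. A. San Mart\'in, V. Starovoitov, M. Tucsnak. Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid. \emph{Arch. Ration. Mech. Anal.} 161 (2002), 113--147.

\end{thebibliography}

\end{document}
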